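\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\Fr}{{\mathrm{Fr}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\DS}{{\mathrm{DS}}}
\newcommand{\Diff}{{\mathrm{Diff}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Frieze patterns and the Drinfeld--Sokolov leaves]
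{Frieze patterns of simple Lie algebras and discretization of the Drinfeld--Sokolov leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every split simple Lie algebra, we show that every symplectic leaf of the
Drinfeld--Sokolov bracket is a limit of spaces of frieze patterns of period $n$,
and that the cluster form converges to the symplectic form of the leaf with error $O(n^{-2})$.
The relation also holds before the limit is taken: the whole space of positive closed friezes
of any width embeds in the space of positive closed opers, and the Drinfeld--Sokolov form
restricts exactly to the cluster form. For $\SL_k$-friezes, $B$-splines give a canonical version
of this embedding.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper compares two kinds of spaces attached to a split real simple Lie algebra $\fg$:
\begin{enumerate}
\item the symplectic leaves of the {\it Drinfeld--Sokolov bracket}, or classical $W$-algebra,
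on the space of $\fg$-opers on the circle;
\item the spaces of {\it frieze patterns of type $\fg$}, with their cluster (pre)symplectic form.
\end{enumerate}

For $\fg=\fsl_2$ these are the Virasoro orbits and Coxeter's friezes.
Ovsienko and Tabachnikov \cite{OT} showed that Kirillov's form on $\Diff_+(S^1)/\PSL_2(\R)$
is a continuous limit of the cluster form, and asked whether $2$-friezes are related in the same way
to the Gelfand--Dickey bracket. Tabachnikov \cite{Tab} recently settled this case, which is
$\fg=\fsl_3$, and suggested that both results should extend to $\SL_k$.
Each of these papers treats one leaf and takes the limit formally, by replacing a sum with an integral.

There are other discretizations of $W$-algebras. Poisson brackets on difference operators
are constructed in \cite{FRS,SS,IM}. A link between configurations of flags and $W$-algebras
was anticipated in \cite{FG}, and for $\fsl_k$ the swapping algebra relates the two
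Poisson structures \cite{Lab,Sun}. Here we work with the $2$-forms on the leaves.

The definitions are given in Sections \ref{Fri}--\ref{Sym}. In brief, a frieze is an array of numbers
$T_a(i,j)$, and an oper determines a continuous frieze $F_a(x,y)$; the index $a$ is a vertex of the Dynkin diagram.
Both objects have a monodromy, defined up to conjugation. We write $\Fr_n$ for the space of friezes of period $n$,
$\om$ for the cluster form, $\om_\DS$ for the Drinfeld--Sokolov form, and $h$ for the Coxeter number.
The $\kappa_a$ are positive integers, equal to $a(k-a)$ for $\fsl_k$.

\begin{theorem}\label{Limit}
Let $K$ be a compact smooth family of $\fg$-opers. For all large $n$ there is a smooth map
$S_n:K\to\Fr_n$ that preserves the conjugacy class of the monodromy and has the following properties.
\begin{enumerate}
\item[(i)] Uniformly on $K$ and for $0\le j-i\le 2n$, the entries of the frieze satisfy
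$$
n^{-\kappa_a}T_a(i,j)=F_a\Big(\frac{i-h-1}{2n},\frac{j+1}{2n}\Big)+O(n^{-2}).
$$
\item[(ii)] If $K$ consists of positive closed opers, then $S_n(K)$ consists of positive closed friezes.
\item[(iii)] If $K$ lies in a symplectic leaf, then $S_n^*\om=\om_\DS+O(n^{-2})$.
\end{enumerate}
\end{theorem}

For $\fg=\fsl_k$, the form $\om_\DS$ is the Adler--Gelfand--Dickey form, and we obtain the comparison
of forms suggested in \cite{Tab}. In the opposite direction, from friezes to opers, there is no error term.

\begin{theorem}\label{Exact}
Let $n\ge h$. There is an open set $\Fr_n^\circ\subset\Fr_n$, containing all positive closed friezes,
and an embedding $\iota$ of $\Fr_n^\circ$ in the space of smooth opers, preserving the conjugacy class
of the monodromy, with the following properties.
\begin{enumerate}
\item[(i)] One has $\iota^*\om_\DS=\om$ for each conjugacy class of the monodromy.
\item[(ii)] The continuous frieze interpolates the discrete one:
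$$
F_a\Big(\frac{m}{2n},\frac{m'}{2n}\Big)=n^{-\kappa_a}T_a(m+h+1,m')
$$
for all $m<m'$ in a $2n$-periodic set of integers whose gaps are less than $2h$.
\item[(iii)] Positive closed friezes are sent to positive closed opers.
\end{enumerate}
The set $\Fr_n^\circ$ contains $S_n(K)$ for large $n$, and it is all of $\Fr_n$ if $h$ divides $2n$.
\end{theorem}

In particular, the space of positive Coxeter friezes of any width is a (pre)symplectic
submanifold of $\Diff_+(S^1)/\PSL_2(\R)$. The map $\iota$ depends on choices.
For $\fsl_k$ they can be avoided, at the cost of allowing measures as coefficients.

\begin{theorem}\label{Spline}
Let $\fg=\fsl_k$. The space $\Fr_n$ is canonically identified with the space of operators
$\partial^k-\sum_{j=0}^{k-2}u_j\partial^j$ whose coefficients are $n$-periodic measures supported on $\Z$.
This identification preserves the monodromy and takes the cluster form to the Adler--Gelfand--Dickey form.
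\end{theorem}

For $k=2$, Theorem \ref{Spline} is close to Penner's expression of the Weil--Petersson form
through lambda lengths \cite{Pen}; see also \cite{SWW}.

All three proofs rest on one observation: $\om_\DS$ is the area of a curve in $\fg$,
and $\om$ is the area of a polygon in $\fg$. The second statement is a variant of the equality between
Mellit's form \cite{Mel} and the cluster form on braid varieties, proved in \cite[Section 9]{CGGLSS}.
We prove the version that we need.

Two questions remain open here. We do not know a canonical embedding, like that of Theorem \ref{Spline},
for the other Lie algebras. Nor do we treat the part of the question in \cite{OT} that concerns the pentagram map.

\section{The space of friezes of type $\fg$}\label{Fri}

In this section we define friezes, give coordinates on the space of closed friezes,
and interpret friezes as polygons in a flag space.

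\subsection{Closed frieze patterns}

Let $e_a,\alpha_a^\vee,f_a$ ($a\in I$) be Chevalley generators of $\fg$, let $C_{ab}=\alpha_b(\alpha_a^\vee)$,
and let $\varpi_a$ be the fundamental weights. Let $G$ be the group of real points of the simply connected
algebraic group. We use its standard subgroups $U,U^-,H$, $B=HU$ and $B^-=U^-H$, and write
$\fu,\fu^-,\fb,\fb^-$ for the corresponding Lie algebras. Put
$$
x_a(z)=\exp(ze_a),\qquad y_a(z)=\exp(zf_a),\qquad \bar s_a=x_a(-1)y_a(1)x_a(-1).
$$
Reduced words give lifts $\bar v$ of the elements $v$ of the Weyl group. The element $\zeta=\bar w_0^2$ is central.

The principal minors $\Delta_a$ are the regular functions on $G$ with $\Delta_a(\nu tu)=t^{\varpi_a}$ for
$\nu\in U^-$, $t\in H$, $u\in U$. An element has such a {\it Gauss decomposition} exactly when none of the
$\Delta_a$ vanishes on it. The functions $D_a(g)=\Delta_a(\bar w_0^{-1}g)$ are invariant under $U$ on both sides.
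Define $\rho$ in the Cartan subalgebra by $\alpha_a(\rho)=1$, and put $\kappa_a=2\varpi_a(\rho)$ and
$\varpi_{a^*}=-w_0\varpi_a$. Evaluation on $U\bar w_0HU$ gives
\begin{equation}\label{Dsym}
D_a(s^\rho gs^{-\rho})=s^{-\kappa_a}D_a(g)\quad(s>0),\qquad D_a(\zeta g^{-1})=D_{a^*}(g).
\end{equation}

Split $I=I_0\sqcup I_1$ into two sets of pairwise non-adjacent vertices, and read the index of $I_m$ modulo $2$.
Write $\bar s_{(m)}=\prod_{a\in I_m}\bar s_a$ and $f_{(m)}=\sum_{a\in I_m}f_a$.

\begin{definition}
(a) Take real numbers $z_{a,m}=z_{a,m+2n}$, where $m\in\Z$ and $a\in I_m$, and put
$$
M_m=\prod_{a\in I_m}x_a(z_{a,m})\bar s_a,\qquad T_a(i,j)=\Delta_a(M_iM_{i+1}\cdots M_j).
$$
The {\it frieze of period $n$} with first row $z$ is the array of {\it entries} $T_a(i,j)$ with $a\in I_i\cap I_j$.
Its {\it monodromy} is $M_1\cdots M_{2n}$.

(b) The frieze is {\it closed} of {\it width} $w=n-h-1\ge1$ if its monodromy is $\zeta$.
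A closed frieze is {\it positive} if its entries are positive for $0\le j-i\le2w$.
\end{definition}

A first or last factor $M_m$ with $a\notin I_m$ does not affect $\Delta_a$. The first row is $T_a(i,i)=z_{a,i}$,
and it is preceded by the row $T_a(i,i-2)=1$. The identity
\begin{equation}\label{FZ}
\Delta_a(Y)\Delta_a(\bar s_a^{-1}Y\bar s_a)-\Delta_a(\bar s_a^{-1}Y)\Delta_a(Y\bar s_a)
=\prod_{b\ne a}\Delta_b(Y)^{-C_{ba}}
\end{equation}
of \cite[Theorem 1.17]{FZ}, applied to $Y=M_{i+1}\cdots M_{j-1}$, gives the frieze rule
$$
T_a(i,j-2)T_a(i+2,j)-T_a(i,j)T_a(i+2,j-2)=\prod_{b\ne a}T_b(i+1,j-1)^{-C_{ba}}.
$$
This is the $T$-system of the Dynkin diagram. In types $A_1$, $A_2$ and $C_2$ it is the rule of
Coxeter's friezes, of $2$-friezes \cite{MGOT} and of symplectic friezes \cite{MG}.

\subsection{Local coordinates}

We use two standard facts. Any $h$ consecutive sets $I_m$ spell a reduced word for $w_0$
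\cite[Ch.~V, \S6, Ex.~2]{Bou}. The products of the $x_a(z)\bar s_a$ along a reduced word for $v$
parametrize $(U\cap vU^-v^{-1})\bar v$, which is a set of representatives for $U\bar vU/U$. In particular,
\begin{equation}\label{Cell}
(M_{m+1},\dots,M_{m+h})\longmapsto M_{m+1}\cdots M_{m+h}\quad\text{is an isomorphism onto }U\bar w_0 .
\end{equation}
Consider the diagonal $\tau_a(m)=\Delta_a(M_1\cdots M_m)$, $a\in I_m$, with $\tau_a(-1)=\tau_a(0)=1$.

\begin{proposition}\label{Coord}
In a closed frieze, $T_a(i,i+2w)=1$. Any nonzero values of $\tau_a(m)$, $1\le m\le2w$,
determine a unique closed frieze.
\end{proposition}

\begin{proof}
By \eqref{Cell}, the product of the last $2h$ factors of the monodromy runs bijectively over
$U\bar w_0U\bar w_0=UU^-\zeta$. So the factors $M_1,\dots,M_{2w+2}$ extend to a closed frieze, and then uniquely,
exactly when their product lies in $U^-U$. This means $\tau_a(2w+1)=\tau_a(2w+2)=1$.
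Closedness is invariant under a shift of $m$, which gives the first claim. For the second, note that
$\tau_a(m)-z_{a,m}\tau_a(m-2)$ depends only on $M_1,\dots,M_{m-1}$.
\end{proof}

\subsection{Relation to polygons}

A {\it polygon} with monodromy $\mu\in G$ is a sequence $A_m=g_mU\in G/U$ such that
$$
g_{m-1}^{-1}g_m\in U\bar s_{(m)}U,\qquad A_{m+2n}=\mu A_m .
$$

\begin{lemma}\label{Normal}
A polygon has a unique lift $(g_m)$, called normal, for which every $g_{m-1}^{-1}g_m$ has the form $M_m$.
Thus $\Fr_n$ is the space of polygons modulo $G$. For any lift,
\begin{equation}\label{Entry}
T_a(i,j)=D_a(g_{i-h-1}^{-1}g_j).
\end{equation}
\end{lemma}

\begin{proof}
There is a unique $g_m\in A_m$ with $g_{m-h}^{-1}g_m\in U\bar w_0$, and this condition does not depend on the lift of $A_{m-h}$.
By \eqref{Cell}, a normal lift must be this one. Conversely, start from any lift of $A_{m-h-1}$ and choose the
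next lifts successively so that the transitions have the required form. By \eqref{Cell}, the resulting lifts of
$A_{m-1}$ and $A_m$ are the distinguished ones. So the distinguished lift is normal.
Formula \eqref{Entry} follows from $g_{i-h-1}^{-1}g_{i-1}\in U\bar w_0$.
\end{proof}

\begin{example}\label{SLk}
Let $\fg=\fsl_k$ and $I_m=\{j: j\equiv m \bmod 2\}$. A point of $G/U$ is a sequence of nested decomposable
multivectors $\xi_1,\dots,\xi_{k-1}$; put $\xi_0=1$ and let $\xi_k$ be the unit volume.
In the step from $A_{m-1}$ to $A_m$ only the $\xi_j$ with $j\in I_m$ change, and they change from
$\xi_{j-1}\wedge v$ to $\xi_{j-1}\wedge\tilde v$, where $\xi_{j+1}=\xi_{j-1}\wedge v\wedge\tilde v$.
By induction on $j$, polygons are exactly the sequences
$$
\xi_j(m)=V_p\wedge\dots\wedge V_{p+j-1},\qquad p=\lfloor (m-j)/2\rfloor,
$$
where $V_i\in\R^k$, $\det(V_i,\dots,V_{i+k-1})=1$ and $V_{i+n}=\mu V_i$.
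Since $\zeta=(-1)^{k-1}$, closed friezes of type $\fsl_k$ are the $\SL_k$-friezes of \cite{MGOST}.
\end{example}

\section{Continuous friezes}\label{Con}

In this section we attach a continuous frieze to an oper and prove parts (i) and (ii) of Theorem \ref{Limit}.

\subsection{Opers}

Let $f=\sum f_a$, complete $f$ and $2\rho$ to an $\fsl_2$-triple $(e,2\rho,f)$, and let
$\fv=\ker\operatorname{ad}e\subset\fu$. We grade $\fg$ by the eigenvalues of $\operatorname{ad}\rho$,
and fix a nonzero invariant form $\la\,,\ra$, the trace form in the case of $\fsl_k$.

An {\it oper} is a smooth potential $q:\R/\Z\to\fv$. Its {\it frames} are the solutions $g:\R\to G$ of
$$
g'=g\,(f+q),
$$
and its {\it monodromy} $\mu$ is given by $g(x+1)=\mu g(x)$. The {\it holonomy} over $[x,y]$ is $g(x)^{-1}g(y)$.
If $A$ takes values in $f+\fb$, a unique $U$-valued gauge transformation brings $g'=gA$ to this form,
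and it is a differential polynomial in $A$ \cite{DS}.
The substitution $g(x)\mapsto g(x/s)s^{\rho}$ preserves the form of the equation and multiplies lengths by $s$.
We call it {\it rescaling}.

\begin{lemma}\label{Sub}
The differential of the holonomy over an interval is surjective at every potential,
even on the variations supported inside the interval.
\end{lemma}

\begin{proof}
Up to translations in $G$, the differential is $\delta q\mapsto\int\Ad(g)\,\delta q\,dx$.
If $X\in\fg$ is orthogonal to its image, then $Y=\Ad(g^{-1})X$ takes values in $\fv^\perp=[e,\fg]$
and satisfies $Y'+[f+q,Y]=0$. The lowest graded component of $Y$ that is not identically zero then commutes with $f$.
But $\ker\operatorname{ad}f\cap[e,\fg]=0$. Hence $X=0$.
\end{proof}

\subsection{Definition of continuous friezes}

\begin{definition}
The {\it continuous frieze} of an oper is the collection of functions
$$
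F_a(x,y)=D_a\big(g(x)^{-1}g(y)\big).
$$
The oper is {\it closed} if $\mu=\zeta$. A closed oper is {\it positive} if all $F_a(x,y)>0$ for $0<y-x<1$.
\end{definition}

By \eqref{FZ}, these functions solve the Toda system
$F_a\,\partial_x\partial_yF_a-\partial_xF_a\,\partial_yF_a=\prod_{b\neq a}F_b^{-C_{ba}}$.
For $\fsl_2$ and $\fsl_3$ they are the continuous friezes of \cite{OT} and \cite{Tab}, and the positive closed
opers are the non-oscillating Hill equations and the closed convex curves in the projective plane.
For a closed oper, \eqref{Dsym} gives
\begin{equation}\label{Glide}
F_a(x,y)=F_{a^*}(y,x+1).
\end{equation}

Let $U^-_{>0}$ be the set of products of the $y_a(z)$, with all $z>0$, along a reduced word for $w_0$.
We use the following facts from \cite{Lu,FZ}. This set does not depend on the word.
It is a connected component of $\{\nu\in U^-: D_a(\nu)\ne0\text{ for all }a\}$, and the $D_a$ are positive on it.
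It contains $\exp f$, and it is stable under multiplication by the $y_a(z)$ with $z>0$.
It is also stable under conjugation by the identity component $H_{>0}$ of $H$.

\begin{lemma}\label{Pos}
{\rm (a)} If $q$ is uniformly small on $[0,1]$, then all $F_a(0,y)>0$ for $0<y\le1$.

{\rm (b)} Suppose that all $\Delta_a(g(y))>0$ on an interval, and write $g=\nu tu$ there.
Then $\nu(y_1)^{-1}\nu(y_2)\in U^-_{>0}$ for $y_1<y_2$ in the interval.

{\rm (c)} If all $F_a(x,y)>0$ for $x<y\le x_1$, then all $F_a(y_1,y_2)>0$ for $x\le y_1<y_2\le x_1$.
\end{lemma}

\begin{proof}
(a) Rescale $[0,y]$ to $[0,1]$. The potential stays small, so the holonomy is close to $\exp f$. Now use \eqref{Dsym}.

(b) For $b=\nu t$, the element $b^{-1}b'$ lies in both $\fb^-$ and $f+\fb$. Hence
\begin{equation}\label{Miura}
b^{-1}b'=f+t^{-1}t',\qquad \nu^{-1}\nu'=\Ad(t)f .
\end{equation}
If $y_2-y_1$ is small, conjugation by $(y_2-y_1)^\rho$ takes $\nu(y_1)^{-1}\nu(y_2)$ close to
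$\exp(\Ad(t(y_1))f)\in U^-_{>0}$. The general case follows by multiplication.

(c) Normalize $g(x)=\bar w_0^{-1}$, so that $\Delta_a(g(y))=F_a(x,y)$, and apply (b).
\end{proof}

\subsection{Friezes from opers}\label{Disc}

We use Strang's symmetric splitting \cite{Str}, corrected so as to keep the monodromy. Put $\eps=1/n$.
Given a smooth $\tilde q:[0,1]\to\fv$, let $q_m=\tilde q((2m+1)\eps/4)$ for $0\le m<2n$, and extend periodically. Define
\begin{equation}\label{Scheme}
G_0=g(0),\qquad
G_{m+1}=G_m\exp\big(\tfrac\eps2f_{(m)}\big)\exp\big(\tfrac\eps2q_m\big)\exp\big(\tfrac\eps2f_{(m+1)}\big).
\end{equation}

\begin{lemma}\label{Approx}
For large $n$ one can choose $\tilde q=q+O(\eps^2)$, smoothly in $q\in K$, so that $G_{m+2n}=\mu G_m$ and
$$
G_m=g(m\eps/2)+O(\eps^2).
$$
The estimate holds together with first derivatives along $K$, uniformly for bounded $m\eps$.
\end{lemma}

\begin{proof}
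Let $\tilde q$ run over any compact smooth family, and let $\tilde g$ be its frame with $\tilde g(0)=g(0)$.
Put $x=(m+1)\eps/2$. In $G_m^{-1}G_{m+2}$, replacing both $q_m$ and $q_{m+1}$ by $\tilde q(x)$ causes an error $O(\eps^3)$,
since the two errors of order $\eps^2$ cancel. The product then becomes palindromic, so it equals
$\exp(\eps(f+\tilde q(x)))+O(\eps^3)$. So does the holonomy of $\tilde q$ over $[x-\eps/2,x+\eps/2]$.
Multiplying at most $n$ factors of the form $1+O(\eps)$, we get $G_m=\tilde g(m\eps/2)+O(\eps^2)$ for even $m\in[0,2n]$.
The same holds for odd $m$, because $G_m^{-1}G_{m+1}=1+\frac\eps2(f+q_m)+O(\eps^2)$.
All these estimates hold in the $C^2$-norm with respect to the parameters of the family.

Fix a Euclidean structure on $\fg$, and let $\Psi_q:\fg\to C^\infty([0,1],\fv)$ be the $L^2$-adjoint of the
right-trivialized differential of the holonomy at $q$. Take $\tilde q=q+\Psi_qX$. By Lemma \ref{Sub},
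the holonomy of $\tilde q$ is a local diffeomorphism as a function of $X$ near $0$, uniformly in $q\in K$.
The map $X\mapsto G_0^{-1}G_{2n}$ differs from it by $O(\eps^2)$ in $C^2$. By the implicit function theorem,
the equation $G_0^{-1}G_{2n}=g(0)^{-1}g(1)$ has a unique small solution $X(q)$, and $X=O(\eps^2)$ in $C^1(K)$.
\end{proof}

Put
\begin{equation}\label{po}
p_m=G_m\exp\big(\tfrac\eps2f_{(m)}\big)\eps^{-\rho},\qquad
o_m=G_{m+1}\exp\big(-\tfrac\eps2f_{(m+1)}\big)\eps^{-\rho}.
\end{equation}
Then $p_m^{-1}o_m\in U$ and $o_m^{-1}p_{m+1}=\exp f_{(m+1)}\in U\bar s_{(m+1)}U$.
So $A_m=p_mU=o_mU$ is a polygon with monodromy $\mu$. We define $S_n(q)$ to be its frieze.

\begin{proof}[Proof of Theorem \ref{Limit}, parts (i) and (ii)]
(i) Let $a\in I_i\cap I_j$, $P=i-h-1$ and $Q=j+1$. Since $T_a(i,j)=T_a(i-1,j+1)$, formula \eqref{Entry}
computes this entry both from the pair $(A_P,A_{Q-1})$ and from the pair $(A_{P-1},A_Q)$. By \eqref{Dsym},
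$$
\eps^{\kappa_a}T_a(i,j)=D_a\Big(\exp\big(\pm\tfrac\eps2f_{(P)}\big)\,G_P^{-1}G_Q\,\exp\big(\pm\tfrac\eps2f_{(Q)}\big)\Big)
$$
for both signs. The average of the two expressions is $D_a(G_P^{-1}G_Q)+O(\eps^2)$. Now apply Lemma \ref{Approx}.

(ii) By \eqref{Entry}, it suffices to show that $D_a(p_m^{-1}p_{m+L})>0$ for $h\le L\le2n-h$.
Suppose first that $L\eps\le\eta\le1$. Conjugation by $L^\rho$ turns $p_m^{-1}p_{m+L}$ into
$$
\prod_{i=m+1}^{m+L}\big(1+O(L\eps^2)\big)\exp\big(f_{(i)}/L\big)=Y_L+O(\eta^2),
\qquad Y_L=\prod_{i=m+1}^{m+L}\exp\big(f_{(i)}/L\big).
$$
We have $Y_L\in U^-_{>0}$ for $L\ge h$, and $Y_L\to\exp(f/2)\in U^-_{>0}$ as $L\to\infty$.
So $D_a(Y_L)$ is bounded below by a positive constant, and the claim holds for a small fixed $\eta$.
This step applies to any compact family of opers.
The range $(2n-L)\eps\le\eta$ reduces to it by \eqref{Dsym}, since $p_{m+2n}=\zeta p_m$.
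In the remaining range the claim follows, for large $n$, from Lemma \ref{Approx} and the positivity of $F_a$.
\end{proof}

\section{The symplectic structure}\label{Sym}

In this section we write both forms as areas and finish the proof of Theorem \ref{Limit}.
All differential forms live on the parameter space of a smooth family, and ``constant'' means
independent of the parameters. If the conjugacy class of the monodromy is constant, then locally
we can choose the frames or polygons so that $\mu$ itself is constant, and we always do so.

\subsection{The Drinfeld--Sokolov symplectic structure}

For $\fg$-valued $1$-forms put $\la\alpha\wedge\beta\ra(\xi,\eta)=\la\alpha(\xi),\beta(\eta)\ra-\la\alpha(\eta),\beta(\xi)\ra$.
For a family of paths $g(x)$, let $\vt=dg\,g^{-1}$. The {\it area} of the path is the $2$-form
$\frac12\int\la\vt\wedge\vt'\ra\,dx$. It is unchanged by rescaling.

The symplectic leaves of the Drinfeld--Sokolov bracket are the connected components of the sets of opers with
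a given conjugacy class of monodromy; see \cite{DS} and, for $\fsl_k$, \cite{KO}. They are reductions of
coadjoint orbits of the affine Lie algebra, and the reduction of Kirillov's form is
\begin{equation}\label{DSform}
\om_\DS(\xi,\eta)=\int_0^1\la g^{-1}\delta_\xi g,\delta_\eta q\ra\,dx
=\frac12\int_0^1\la\vt\wedge\vt'\ra(\xi,\eta)\,dx .
\end{equation}
The second equality follows from $\vt'=\Ad(g)\,dq$ and $\vt(x+1)=\Ad(\mu)\vt(x)$.
For $\fsl_2$ this is a constant multiple of Kirillov's form on a Virasoro orbit.

Suppose that $g^{-1}g'\in f+\fb$, and multiply $g$ on the right by a $U$-valued function.
This adds to $\vt$ a form $\chi$ with values in $\Ad(g)\fu$, while the old and the new $\vt'$ take values in $\Ad(g)\fb$.
So the integrand changes by $\la\vt\wedge\chi\ra'$. Hence {\it the area is invariant under gauge transformations
that are periodic, or trivial at both ends of the path}.

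Define the area of a {\it step} from $g_1$ to $g_2$ as
$$
\sigma(g_1,g_2)=\tfrac12\la\vt_1\wedge\vt_2\ra,\qquad \vt_i=dg_i\,g_i^{-1}.
$$

\begin{lemma}\label{Area}
{\rm (a)} The form $\sigma$ is antisymmetric. It is unchanged if either argument is multiplied on the right by a constant,
or if both are multiplied on the left by the same constant.

{\rm (b)} If $g_1U=g_2U=g_3U$, then $\sigma(g_1,g_2)+\sigma(g_2,g_3)=\sigma(g_1,g_3)$.

{\rm (c)} The area of a closed loop made of paths and steps is unchanged by left multiplication by
any $G$-valued function $c$ of the parameters. The same holds for a path or sequence of steps from $g$ to $\mu g$,
if $c$ commutes with $\mu$.
\end{lemma}

\begin{proof}
Part (a) is clear. In (b), the difference of the two sides is $\frac12\la(\vt_2-\vt_1)\wedge(\vt_3-\vt_2)\ra$,
and both factors take values in the isotropic subspace $\Ad(g_1)\fu$.
In (c), $\vt$ becomes $\Ad(c)(\vt+\chi)$ with $\chi=c^{-1}dc$, so the area changes by
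$\frac12\la\chi\wedge(\vt_{\rm end}-\vt_{\rm start})\ra$. This vanishes in both cases, in the second because $\Ad(\mu)\chi=\chi$.
\end{proof}

\subsection{The cluster symplectic structure}

Put $d_a=\la e_a,f_a\ra$, so that $\la\alpha_a^\vee,\cdot\ra=d_a\alpha_a$.

\begin{definition}
In the coordinates of Proposition \ref{Coord}, the {\it cluster form} on closed friezes is
\begin{equation}\label{Cluster}
\om=\sum_{m=1}^{2w}\sum_{a\in I_m}d_a\Big(d\log\tau_a(m-2)+\sum_{b\in I_{m-1}}C_{ba}\,d\log\tau_b(m-1)\Big)\wedge d\log\tau_a(m).
\end{equation}
For a general monodromy, conjugate $\mu$ into $B^-$, complexifying if necessary. Put $\tau_a(m)=\Delta_a(g_m)$
for the normal lift, and take the same sum over one period.
\end{definition}

This is the Gekhtman--Shapiro--Vainshtein form \cite{GSV} of the triangle product \cite{Kel} of the Dynkin
diagram with $A_w$. For a general monodromy the quiver is wrapped around a cylinder.
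For $\fsl_2$ it is the form used in \cite{OT}, and for $\fsl_3$ it is, up to sign, the form used in \cite{Tab}.

\begin{proposition}\label{Poly}
Wherever the $\tau_a(m)$ are nonzero, the normal lift satisfies
\begin{equation}\label{PolyForm}
\om=\sum_{m=1}^{2n}\sigma(g_{m-1},g_m).
\end{equation}
\end{proposition}

The right-hand side is regular and invariant under a shift of $m$, and by Lemma \ref{Area}(c) it depends only on the frieze.
We take it as the definition of $\om$ outside the cluster charts.

\begin{proof}
For $g=bu$ with $b=\nu t$, put $\phi=t^{-1}dt$ and $\beta(g)=\sigma(b,g)$.
Consider first one factor, $\tilde g=gx_a(z)\bar s_a$, with Gauss decomposition $\tilde b\tilde u$.
Write $ux_a(z)=x_a(\lambda)v$, where $v\in U\cap\bar s_aU\bar s_a^{-1}$. From
$x_a(\lambda)\bar s_a=y_a(1/\lambda)\lambda^{\alpha_a^\vee}x_a(-1/\lambda)$ we get
\begin{equation}\label{Step}
\tilde b=b\,y_a(1/\lambda)\lambda^{\alpha_a^\vee},\qquad \lambda=\Delta_a(\tilde g)/\Delta_a(g).
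\end{equation}
The elements $g$, $b$, $bx_a(\lambda)$ and $gx_a(z)$ lie in one $U$-coset. So do
$bx_a(\lambda)\bar s_a=\tilde bx_a(-1/\lambda)$, $\tilde b$ and $\tilde g$. Lemma \ref{Area} therefore gives
$$
\sigma(g,\tilde g)=\beta(\tilde g)-\beta(g)+\sigma\big(b,bx_a(\lambda)\big)-\sigma\big(\tilde b,\tilde bx_a(-1/\lambda)\big).
$$
Let $\ell$ and $\tilde\ell$ be the coefficients of $f_a$ in $b^{-1}db$ and $\tilde b^{-1}d\tilde b$.
By \eqref{Step}, $\tilde\ell=\lambda^2\ell-\lambda\alpha_a(\phi)-d\lambda$. So the last two terms add up to
$$
\tfrac12d_a(\ell-\lambda^{-2}\tilde\ell)\wedge d\lambda=\tfrac12d_a\,\alpha_a(\phi)\wedge d\log\lambda
=\tfrac12\la\phi\wedge\tilde\phi\ra .
$$
The factors of $M_m$ commute and their coroots are orthogonal. So these contributions add up within $M_m$, and
\begin{equation}\label{Tel}
\sum_{m=i+1}^j\sigma(g_{m-1},g_m)=\frac12\sum_{m=i+1}^j\la\phi_{m-1}\wedge\phi_m\ra+\beta(g_j)-\beta(g_i).
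\end{equation}
Here $\phi_m=\psi_m+\psi_{m-1}$ with $\psi_m=\sum_{a\in I_m}\alpha_a^\vee\,d\log\tau_a(m)$.
Over a period, or over a range at both ends of which $\phi$ vanishes, the sum on the right becomes
$\sum_m\big(\frac12\la\psi_{m-2}\wedge\psi_m\ra+\la\psi_{m-1}\wedge\psi_m\ra\big)$, which is \eqref{Cluster}.
If $\mu\in B^-$, then $\beta(g_{2n})=\beta(g_0)$, and the claim follows.

For closed friezes, note first that
\begin{equation}\label{Short}
\sum_{m=i+1}^j\sigma(g_{m-1},g_m)=\sigma(g_i,g_j)\qquad\text{if }\ 0\le j-i\le h,
\end{equation}
because each of these $g_m$ is an element of $g_iU$ times a constant. Take $g_0=1$ and $g_{2n}=\zeta$.
By \eqref{Tel}, the first $2w+2$ terms of \eqref{PolyForm} give $\om+\beta(g_{2w+2})$.
By \eqref{Short}, the last $h$ terms give $0$, and the $h$ terms before them give $\sigma(g_{2w+2},g_{2n-h})$.
Now $g_{2n-h}$ lies in both $g_{2w+2}U\bar w_0$ and $U^-\bar w_0$. So it equals $b\bar w_0$, where $g_{2w+2}=bu$,
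and $\sigma(g_{2w+2},g_{2n-h})=-\beta(g_{2w+2})$.
\end{proof}

\begin{lemma}\label{Any}
Let $p_m,o_m\in A_m$ be lifts with $p_{m+2n}=\mu p_m$ and $o_{m+2n}=\mu o_m$, such that every $o_m^{-1}p_{m+1}$ is constant.
Then $\om=\sum_{m=1}^{2n}\sigma(p_m,o_m)$.
\end{lemma}

\begin{proof}
Let $g_m$ be the normal lift. Since $g_{m+1}\bar s_{(m+1)}^{-1}\in A_m$, Lemma \ref{Area} gives
$$
\sigma(p_m,o_m)=\sigma(p_m,g_m)+\sigma(g_m,g_{m+1})-\sigma(p_{m+1},g_{m+1}).
$$
Sum over a period.
\end{proof}

\subsection{Continuous limit of the cluster form}

\begin{proof}[Proof of Theorem \ref{Limit}, part (iii)]
Lemma \ref{Any} applies to \eqref{po} and gives $S_n^*\om=\sum_m\sigma(G_m,G_{m+1})$.
Put $\vt^m=\vt(m\eps/2)$. By Lemma \ref{Approx}, $dG_m\,G_m^{-1}=\vt^m+r_m$, where $r_m=O(\eps^2)$ and
$r_{m+2n}=\Ad(\mu)r_m$. Summing over a period, we get
$$
2S_n^*\om=\sum\la\vt^m\wedge\vt^{m+1}\ra+\sum\la r_m\wedge(\vt^{m+1}-\vt^{m-1})\ra+\sum\la r_m\wedge r_{m+1}\ra .
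$$
The last two sums are $O(\eps^2)$. Taylor expansion at the midpoint $x=(2m+1)\eps/4$ gives
$\la\vt^m\wedge\vt^{m+1}\ra=\frac\eps2\la\vt\wedge\vt'\ra(x)+O(\eps^3)$.
By the midpoint rule and \eqref{DSform}, the first sum is $2\om_\DS+O(\eps^2)$.
\end{proof}

\section{Friezes as submanifolds of the leaves}

In this section we prove Theorem \ref{Exact}. We join some of the vertices of a polygon by arcs of opers,
and then smooth the corners without changing the area.

\subsection{Smoothing a corner}

For a family of potentials on an interval $J=[x,y]$, let $\lambda_J$ be the area of the frames normalized by $g(x)=1$.
By Lemma \ref{Area}(c), arbitrary frames have area
\begin{equation}\label{Glue}
\sigma(g(x),g(y))+\lambda_J .
\end{equation}

\begin{lemma}\label{Wiggle}
On any interval $J$ there is a smooth family of potentials, parametrized by $(p,r)\in\R^2$ and supported inside $J$,
with the same holonomy as $q=0$ and with $\lambda_J=dp\wedge dr$. The potentials can be taken uniformly as small as we wish.
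\end{lemma}

\begin{proof}
For a function $X$ supported inside $J$, the variation $g^{-1}\delta g=Xf-X'\rho-\frac12X''e$ of a frame of $q=0$
gives $\delta q=-\frac12X'''e$ and preserves the holonomy. On the variations given by $X$ and $X'$,
the form $\lambda_J$ equals $-\frac12\la e,f\ra\int(X'')^2dx\ne0$.
By Lemma \ref{Sub} and the implicit function theorem, these two variations are tangent to a small disc of potentials
with constant holonomy, on which $\lambda_J$ is an area form.
Choose Darboux coordinates on the disc, and polar coordinates in which $\lambda_J=dR\wedge d\theta$. For small $c>0$, put
$$
R=c\,(\pi+\arctan p),\qquad \theta=r(1+p^2)/c .
$$
This maps $\R^2$ into the disc, and $dR\wedge d\theta=dp\wedge dr$.
\end{proof}

Correcting a form by small, rapidly winding loops is a device from the theory of isometric and symplectic immersions \cite{Gro}.

\begin{lemma}\label{Corner}
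There is a smooth family of potentials $Q_u$, $u\in U$, supported inside $J=[0,\frac12]$, with holonomy $u\exp(f/2)$,
such that $\lambda_J=0$ and all $F_a(0,y)>0$ for $0<y\le\frac12$.
\end{lemma}

\begin{proof}
By Lemma \ref{Sub}, there is a smooth family of small potentials supported inside $[0,1]$ with holonomy $v\exp f$,
where $v$ runs over a neighborhood of $1\in G$. Put $s=s_0(1+|\log u|^2)^{-1/2}$.
If the constant $s_0<\frac14$ is small enough, then $v=s^\rho us^{-\rho}$ lies in this neighborhood for every $u\in U$.
Rescale the corresponding potential to $[0,s]$ and extend it by zero.
We get a smooth family on $J_0=[0,\frac14]$ with holonomy $u\exp(f/4)$.

The $2$-form $\lambda_{J_0}$ on $U$ is closed. Indeed, $d\vt=\frac12[\vt\wedge\vt]$ gives
$$
d\la\vt\wedge\vt'\ra=-\tfrac16\la[\vt\wedge\vt]\wedge\vt\ra',
$$
and $\vt$ takes values in $\fu$ at both ends of $J_0$. Since $U$ is diffeomorphic to a vector space,
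$-\lambda_{J_0}=\sum_j dp_j\wedge dr_j$ for finitely many functions $p_j,r_j$ on $U$.
Insert the potentials of Lemma \ref{Wiggle}, with parameters $(p_j,r_j)$, in disjoint subintervals of $[\frac14,\frac12]$.
The holonomy does not change, and $\lambda_J=0$ by \eqref{Glue}.

For $y\le s$, positivity follows from Lemma \ref{Pos}(a) and rescaling. For $y\ge s$, the frame is $u$ times the frame
of the small inserted potentials, so Lemma \ref{Pos}(a) applies again.
\end{proof}

\subsection{Construction of the embedding}

Let $l$ be the remainder of $2n$ modulo $h$, and define
$$
\Fr_n^\circ=\{\tau_a(m)>0\ \text{ for }1\le m\le l,\ a\in I_m\}.
$$
If $l=0$, this is all of $\Fr_n$. It contains the positive closed friezes, because $l\le 2n-2h=2w+2$.
It contains $S_n(K)$ for large $n$, by the first step in the proof of Theorem \ref{Limit}(ii).

The {\it knots} are the integers congruent modulo $2n$ to one of $l,\,l+h,\dots,2n-h$.
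Consecutive knots bound a {\it block} $[m-h,m+l']$, where $l'=l$ if $m\equiv0\pmod{2n}$, and $l'=0$ otherwise.
We build an oper of period $n$ whose frame passes through $A_m$ at time $m/2$ for every knot $m$.

\smallskip
{\it The arcs.}
Consider one block, and translate the polygon so that its normal lift has $g_m=1$.
Then $A_{m-h}=U^-\bar w_0^{-1}$. For $0\le j\le l'$ we have $g_{m+j}=b_ju_j$ with $b_j=\nu_jt_j$ and $t_j\in H_{>0}$.
Measure the time $y$ from the start of the block. Define a smooth path $t(y)\in H_{>0}$, $0<y\le(h+l')/2$, as follows.
\begin{itemize}
\item For $y\le\frac12$, it is the $H$-part of $\bar w_0^{-1}\exp(yf)$.
\item For $y\le h/2$, it is a fixed extension of this path, equal to $1$ near $h/2$.
\item During the $j$th subsequent interval of length $\frac12$, $\log t$ moves from $\log t_{j-1}$ to $\log t_j$
along a segment, by a fixed smooth step function that is constant near the ends.
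\end{itemize}
Solve $b^{-1}b'=f+t^{-1}t'$, starting from the $B^-$-part of $\bar w_0^{-1}\exp(yf)$ as in \eqref{Miura},
and gauge the result to an oper. Its frame $\gamma$ equals $\bar w_0^{-1}\exp(yf)$ for $y\le\frac12$,
and equals $b$ wherever $t$ is locally constant. So the potential vanishes on $[0,\frac12]$ and near the end of the block.
There is a unique $\nu_*\in U^-$ such that the arc $\nu_*\gamma$ ends at $b_{l'}$. This arc goes
$$
\text{from}\quad o_{m-h}=\nu_*\bar w_0^{-1}\in A_{m-h}\quad\text{to}\quad p_{m+l'}=b_{l'}\in A_{m+l'} .
$$
Translate it back to the original position of the polygon.

\smallskip
{\it The corners.}
At a knot $m$, one arc ends at $p_m$ and the next one starts at $o_m$, with $u=p_m^{-1}o_m\in U$.
Insert the potential $Q_u$ in the first half-unit of the second arc. The result is a smooth $n$-periodic potential.
Its frame equals $p_m$ at each knot, follows the arcs outside these half-units, and has monodromy $\mu$.
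Rescaling it to period $1$ gives the oper that defines $\iota$.

\begin{proof}[Proof of Theorem \ref{Exact}, parts (i) and (ii)]
Part (ii) follows from \eqref{Entry} and \eqref{Dsym}.

The frieze is recovered smoothly from the oper. Indeed, the oper gives the $A_m$ at the knots, modulo $G$,
and the elements $t_j$. The latter determine $M_1,\dots,M_l$, as in Proposition \ref{Coord}.
In each block, the pair $(A_{m-h},A_{m+l'})$ has trivial stabilizer, so it then determines $g_m$.
The remaining vertices are given by \eqref{Cell}. Hence $\iota$ is an embedding.

For (i), compare two routes across a block. The first is the sequence of steps $g_{m-h},g_{m-h+1},\dots,g_{m+l'}$.
The second is the step from $g_{m-h}$ to $o_{m-h}$, then the arc, then the step from $p_{m+l'}$ to $g_{m+l'}$.
We claim that their areas are equal. By Lemma \ref{Area}(c) we may assume that $g_m=1$.
By \eqref{Short} and \eqref{Tel}, the first route has area
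$$
\frac12\sum_{j=1}^{l'}\la\phi_{j-1}\wedge\phi_j\ra+\beta(g_{m+l'}),\qquad \phi_j=t_j^{-1}dt_j .
$$
On the second route, the first step contributes $0$, since both of its forms $\vt$ take values in $\fu^-$.
The part $y\le h/2$ of the arc contributes $0$, since $\vt$ does not depend on $y$ there.
On the rest of the arc we may use the gauge $\nu_*b$. In this gauge $\vt$ takes values in $\fb^-$,
so only its Cartan part $\phi=t^{-1}dt$ matters, and the $j$th segment contributes $\frac12\la\phi_{j-1}\wedge\phi_j\ra$.
The last step contributes $\beta(g_{m+l'})$. This proves the claim.

Now sum over the blocks of one period. By \eqref{PolyForm} and Lemma \ref{Area}(b),
$\om$ is the total area of the arcs plus the sum of $\sigma(p_m,o_m)$ over the knots.
The first half-unit of each arc has zero area. After $Q_u$ is inserted, it has area $\sigma(p_m,o_m)$,
by Lemma \ref{Corner} and \eqref{Glue}. Hence $\om=\iota^*\om_\DS$.
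\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem \ref{Exact}, part (iii)]
We work with the oper of period $n$ and its frame $g(y)$.
If $x$ is the start of a block and $y>x$ lies in the block, then $F_a(x,y)>0$.
This follows from Lemma \ref{Corner} in the first half-unit, and from $F_a=t^{\varpi_a}$ afterwards.
By Lemma \ref{Pos}(c), $F_a(y_1,y_2)>0$ for any $y_1<y_2$ in one block.

Let the frieze be positive and closed. Normalize $g_0=1$ and put $x_0=-h/2$, so that $F_a(x_0,y)=\Delta_a(g(y))$.
By Lemma \ref{Pos}(c) and \eqref{Glide}, it suffices to show that these functions are positive for $x_0<y<x_0+n$.
We know this in the first block, and by \eqref{Glide} also in the last one.

Any other block is $[m,m+h]$ with $0\le m$ and $m+h\le2w+2$. Write $g_j=\nu_jt_ju_j$ for $m\le j\le m+h$.
All $t_j$ lie in $H_{>0}$, so \eqref{Step} shows that $\nu_m^{-1}\nu_{m+h}\in U^-_{>0}$.
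Suppose that $y_*$ is the first time in the block at which some $\Delta_a(g(y))$ vanishes.
For $m/2<y<y_*$ write $g(y)=\nu(y)t(y)u(y)$. Then
$$
\nu_m^{-1}\nu(y)\in U^-_{>0},\qquad \nu(y)^{-1}\nu_{m+h}\in U^-_{>0}.
$$
The first inclusion is Lemma \ref{Pos}(b). For the second, $D_a(\nu(y)^{-1}\nu_{m+h})$ is a positive multiple of
$F_a(y,(m+h)/2)>0$. So this element stays in the connected component $U^-_{>0}$ in which it starts.

The product of these two elements does not depend on $y$. The sum of the parameters $z$ in a product of the $y_a(z)$
is a homomorphism $U^-\to\R$. Hence the positive parameters of $\nu_m^{-1}\nu(y)$ are bounded, and so is $\nu(y)$.
Letting $y\to y_*$, we get $g(y_*)\in U^-B$. This contradicts the choice of $y_*$.
\end{proof}

\section*{Appendix: relation to splines}

Here we prove Theorem \ref{Spline}. Consider an operator $\partial^k-\sum_{j\le k-2}u_j\partial^j$ of period $n$,
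and a fundamental solution $\Gamma(x)\in\R^k$ with Wronskian $1$.
The frame $g=(\Gamma,\Gamma',\dots,\Gamma^{(k-1)})$ satisfies $g'=g(f+q)$ with $q=\sum u_jE_{j+1,k}$,
where the $E_{ij}$ are the matrix units. By gauge invariance, \eqref{DSform} gives the Adler--Gelfand--Dickey form as
\begin{equation}\label{AGD}
\om_\DS(\xi,\eta)=\sum_{j=0}^{k-2}\int_{\R/n\Z}
\det\big(\Gamma,\dots,\Gamma^{(k-2)},\delta_\xi\Gamma^{(j)}\big)\,\delta_\eta u_j .
\end{equation}
If the $u_j$ are measures, the solutions are still of class $C^{k-2}$, so \eqref{AGD} keeps its meaning.
It is continuous under $C^{k-2}$-convergence of $\Gamma$ and $\delta_\xi\Gamma$ together with weak convergence
of the $\delta_\eta u_j$. This is the form meant in Theorem \ref{Spline}.

\begin{proof}[Proof of Theorem \ref{Spline}]
Let $N(x)$ be the cardinal $B$-spline of degree $k-1$, supported on $[1-k,1]$.
Every $C^{k-2}$ curve that is polynomial of degree less than $k$ between consecutive integers has a unique expression
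$$
\Gamma(x)=\sum_iV_i\,N(x-i).
$$
On $(i,i+1)$, its derivative $\Gamma^{(j)}$ is a convex combination, with fixed weights, of the forward differences
$\nabla^jV_i,\dots,\nabla^jV_{i+k-1-j}$; see \cite{dB}. So $\Gamma^{(j)}$ is $\nabla^jV_i$ plus a combination of higher differences of $V_i$.
Therefore, on this interval,
$$
g(x)=W_i\,R(x-i),\qquad W_i=(V_i,\dots,V_{i+k-1}),
$$
where $R$ is a fixed matrix function with determinant $1$.

Thus $\Gamma$ has Wronskian $1$ exactly when all $\det W_i=1$. In this case the jump of $\Gamma^{(k-1)}$ at $i$
is a unique combination of $\Gamma(i),\dots,\Gamma^{(k-2)}(i)$. So $\Gamma$ solves a unique equation whose
coefficients $u_j$ are measures supported on $\Z$. Conversely, the solutions of such an equation are splines
with constant Wronskian. By Example \ref{SLk}, this is the required identification, and it preserves the monodromy.

Put $i(m)=\lfloor(m-k+1)/2\rfloor$. In Example \ref{SLk}, both $A_m$ and $A_{m+1}$ have lifts of the form
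$W_{i(m)}$ times a constant signed permutation matrix. Take them as $o_m$ and $p_{m+1}$ in Lemma \ref{Any}. This gives
$$
\om=\sum_{i=1}^n\sigma(W_{i-1},W_i).
$$
On the other hand, $\vt$ equals $\vt_i=dW_i\,W_i^{-1}$ on $(i,i+1)$. Let $q_i$ be the mass of $q$ at $i$.
Then $g(i+)=g(i-)(1+q_i)$, and any two matrices in the span of the $E_{j+1,k}$, $j\le k-2$, have zero product.
Hence $\vt_i-\vt_{i-1}=\Ad(g(i\pm))\,dq_i$ for both signs. So the point $i$ contributes to \eqref{AGD} the amount
$$
\tfrac12\la(\vt_{i-1}+\vt_i)(\xi),(\vt_i-\vt_{i-1})(\eta)\ra
=\sigma(W_{i-1},W_i)(\xi,\eta)+c_i-c_{i-1},
$$
where $c_i=\frac12\la\vt_i(\xi),\vt_i(\eta)\ra$ is $n$-periodic. Summing over a period gives $\om_\DS=\om$.
\end{proof}

\end{document}
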